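\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Three-Wave Resonant Interaction:\\
Rational Deformations of the Plane Waves and\\
Completeness of the Darboux Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of the three-wave resonant interaction in three independent
variables that are products of a plane wave, with non-zero amplitudes, and
rational functions are classified. Nothing is assumed about their poles or
their behaviour at infinity. It is shown that, up to gauge, such a solution
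is either the plane wave in reparametrized coordinates or a vectorial Darboux
transform of it, determined by a Calogero--Moser pair of matrices $(X,Z)$
which is unique up to conjugation. In the physical reduction the transform is
regular if and only if $Z$ has no real eigenvalue, and it is then bounded.
This gives all the rational lumps and rogue waves on these backgrounds,
together with their moduli.
\end{abstract}

\section{Introduction}

The three-wave resonant interaction (3WRI) system, known in geometry as the
Darboux system, consists of the six equations
\begin{equation}\label{sys}
\partial_kp_{ij}+p_{ik}p_{kj}=0,\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
for functions $p_{ij}$ of three complex variables, with
$\partial_k=\partial/\partial z_k$. If the variables are real, $z_k=x_k$, and
$q_k:=p_{ij}=p_{ji}^*$ for $i,j,k$ cyclic, it becomes the 3WRI equations
\begin{equation}\label{real}
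\partial_kq_k+q_i^*q_j^*=0,
\end{equation}
which describe three resonant wave packets in characteristic coordinates.
The other signs of the couplings are obtained by reflections
$x_k\mapsto-x_k$. For the inverse scattering theory and the lumps on the zero
background see \cite{k1,k2,gr}.

Guil and Ma\~nas \cite{gm} found the following vectorial Darboux
transformation. Let $p_{ij}$ solve (\ref{sys}), and let the columns $b_i$,
the rows $\beta_i$ and the invertible matrix $\varphi$ satisfy
\begin{equation}\label{lax}
\partial_jb_i+p_{ji}b_j=0,\qquad
\partial_j\beta_i+p_{ij}\beta_j=0\quad(i\neq j),\qquad
\partial_i\varphi=b_i\beta_i.
\end{equation}
Then $\hat p_{ij}=p_{ij}+\beta_i\varphi^{-1}b_j$ solves (\ref{sys}) too. They
used it to deform the plane waves. Here we deal with the converse problem of
deciding which deformations are obtained in this way.

By a plane wave we mean a solution $p^{(0)}_{ij}$ whose six components are
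\emph{non-zero} multiples of exponentials of linear forms. For $i,j,k$ cyclic
one then has
$\partial_k\log p^{(0)}_{ij}=-\partial_k\log p^{(0)}_{ji}=\kappa_k\neq0$. Put
\[
p_{ij}=p^{(0)}_{ij}u_k,\qquad p_{ji}=p^{(0)}_{ji}v_k,\qquad
i,j,k\text{ cyclic},
\]
and take $\kappa_kz_k$ as new variables. Whatever the plane wave,
Eqs. (\ref{sys}) become
\begin{equation}\label{S}
(1+\partial_k)u_k=v_iv_j,\qquad (1-\partial_k)v_k=u_iu_j.
\end{equation}
A non-zero solution of (\ref{S}) in rational functions of $z_1,z_2,z_3$ will
be called a \emph{rational deformation}. The two equations with index $k$
imply
\begin{equation}\label{cons}
\partial_k(u_kv_k)=v_1v_2v_3-u_1u_2u_3.
\end{equation}
We shall also use a matrix notation. For $i,j,k$ cyclic set
\[
\pi_{ij}=-u_k,\quad\pi_{ji}=v_k,\qquad
\lambda_{ij}=-1,\quad\lambda_{ji}=1,\qquad \mu_{ij}=0,\quad\mu_{ji}=1.
\]
Then Eqs. (\ref{S}) read
\begin{equation}\label{pi}
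(\partial_k+\mu_{kj}-\mu_{ki})\pi_{ij}+\pi_{ik}\pi_{kj}=0,
\qquad\{i,j,k\}=\{1,2,3\},
\end{equation}
and the plane wave is the constant solution $\pi_{ij}=\lambda_{ij}$. Up to
scalings and factors $G_i(z_i)/G_j(z_j)$, which carry Darboux transforms to
Darboux transforms, we may suppose that
$p^{(0)}_{ij}=\lambda_{ij}\exp(\theta_j-\theta_i)$, where
$\theta_j=\sum_{k\neq j}\mu_{kj}z_k$.

Eqs. (\ref{S}) are invariant under all permutations of the indices, under
$(u,v,z)\mapsto(v,u,-z)$, and under the \emph{gauge transformations}
\begin{equation}\label{gauge}
u_k\mapsto\frac{G_i(z_i)}{G_j(z_j)}\,u_k,\qquad
v_k\mapsto\frac{G_j(z_j)}{G_i(z_i)}\,v_k,\qquad i,j,k\text{ cyclic},
\end{equation}
where the $G_k$ will always be rational. Moreover, Eqs. (\ref{sys}) are
invariant under $p_{ij}(z)\mapsto p_{ij}(w)w_j'$ for any functions
$w_k(z_k)$. If $w_k=z_k+\log h_k(z_k)$, with $h_k\neq0$ rational, the plane
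wave goes into the rational deformation
\begin{equation}\label{sep}
u_k=\frac{h_k}{h_j}\,W_j,\qquad v_k=\frac{h_j}{h_k}\,W_i,\qquad
W_k:=1+\frac{h_k'}{h_k},\qquad i,j,k\text{ cyclic},
\end{equation}
which we call \emph{separable}.

Large families of rational deformations for (\ref{real}), containing lumps,
rogue waves and mixtures of both, were constructed by Yang and Yang
\cite{yy}. We know of no result saying that these or any other families are
exhaustive. Ganzha's completeness theorem \cite{ga}, for the related system
of triply orthogonal coordinates, is a local density statement. For the
Kadomtsev--Petviashvili (KP) equation and hierarchy, the rational solutions
that vanish at infinity in $x$ were described through Calogero--Moser systems
by Krichever \cite{kr}, Shiota \cite{s} and Wilson \cite{w}. That theory is
the model for this paper. The new difficulty is that the system (\ref{sys})
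has three families of characteristics, along which singularities are not
rigid, and that we impose no condition at infinity.

In \S2 we attach a Darboux transform of the plane wave to each
Calogero--Moser pair. In \S3 we find the possible poles of an arbitrary
rational deformation. The main result, Theorem \ref{main}, is in \S4: up to
gauge, there are no rational deformations other than those of \S2 and
(\ref{sep}). In \S5 we determine the regular ones for Eqs. (\ref{real}).

\section{Rank-one constraints and Calogero--Moser matrices}

A \emph{Calogero--Moser pair} of size $N$ is a pair of complex $N\times N$
matrices with
\begin{equation}\label{cm}
[X,Z]+1=ef
\end{equation}
for some column $e$ and row $f$. We call it \emph{admissible} if $Z$ and
$Z-1$ are invertible. For an admissible pair consider the commuting matrices
\begin{alignat*}{3}
A_1&=Z,&\qquad A_2&=1-Z^{-1},&\qquad A_3&=(1-Z)^{-1},\\
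S_1&=1,& S_2&=-Z^{-1},& S_3&=(Z-1)^{-1}.
\end{alignat*}
They satisfy
\begin{equation}\label{AS}
A_kS_j=\lambda_{kj}S_k+\mu_{kj}S_j\quad(j\neq k),\qquad
[X,A_k]+S_k^2=S_kefS_k.
\end{equation}
The first identity is checked directly, and the second follows from
(\ref{cm}) and the rule $[X,Y^{-1}]=-Y^{-1}[X,Y]Y^{-1}$. Now define
\begin{equation}\label{Phi}
\Phi=X+z_1+z_2Z^{-2}+z_3(Z-1)^{-2},\qquad\tau=\det\Phi,
\end{equation}
and, with $\psi_0=\exp(\sum_kz_kA_k)$,
\begin{equation}\label{data}
b_i=\exp(\theta_i)\psi_0^{-1}S_ie,\qquad
\beta_i=\exp(-\theta_i)fS_i\psi_0,\qquad
\varphi=\psi_0^{-1}\Phi\psi_0.
\end{equation}
By (\ref{AS}) and $\lambda_{ij}=-\lambda_{ji}$, these solve (\ref{lax}) for
$p=p^{(0)}$. The Darboux transform is
$\pi_{ij}=\lambda_{ij}+fS_i\Phi^{-1}S_je$. Differentiating
$\partial_i\log\tau=\beta_i\varphi^{-1}b_i$ with the help of (\ref{lax}) we
get $\partial_i\partial_j\log\tau=
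p^{(0)}_{ij}p^{(0)}_{ji}-\hat p_{ij}\hat p_{ji}$. Finally,
$\Phi^{-1}\to0$ as $z_k\to\infty$, because $S_k$ is invertible. This proves

\begin{theorem}\label{exist}
For each admissible pair the functions
\begin{equation}\label{sol}
u_k=1-fS_i\Phi^{-1}S_je,\qquad v_k=1+fS_j\Phi^{-1}S_ie,\qquad
i,j,k\text{ cyclic},
\end{equation}
are a rational deformation, namely the Darboux transform of the plane wave
with data (\ref{data}). They tend to $1$ when any one of the variables tends
to infinity, and
\begin{equation}\label{tau}
u_kv_k=1+\partial_i\partial_j\log\tau .
\end{equation}
\end{theorem}

The part of highest degree of $\tau$ is the product of the linear forms
$z_1+z_2\omega^{-2}+z_3(\omega-1)^{-2}$ over the eigenvalues $\omega$ of $Z$.
Hence every irreducible factor of $\tau$ depends on all three variables.

We do not claim Theorem \ref{exist} as new. The matrices $A_k$ and the
vectors $S_ke$ realize the rank-one constraints of \cite[\S2]{gm}, and $\tau$
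is the KP tau function of \cite{s,w} written in Miwa-type variables. For the
passage from KP to (\ref{sys}) in such variables see \cite{n}. Our concern is
the converse.

\section{Poles of the rational deformations of the plane waves}

From now on $u_k,v_k$ is an arbitrary rational deformation. We shall use four
elementary facts.

\begin{enumerate}
\item[(a)] If $y\neq0$ is rational, then $\partial_jy/y\to0$ as
$z_j\to\infty$. In particular $1\pm\partial_j$ is injective on rational
functions and preserves the order at $z_j=\infty$.

\item[(b)] If $y$ and $\exp y$ are both algebraic functions of one variable,
then $y$ is constant. Indeed, both are meromorphic on a compact Riemann
surface. There $\D y$ is a logarithmic differential, so it has only simple
poles, and $y$ can have no pole.

\item[(c)] Expand a rational function $y$ in powers of $t=z_3-\zeta$ or
$t=1/z_3$. If no coefficient has a pole on the irreducible curve
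$P(z_1,z_2)=0$, then $y$ has no pole on the surface $P=0$. For if $P$ divided
the denominator of $y$, in lowest terms, multiplication by the series would
show that it divides the numerator.

\item[(d)] If $g_k$ is rational and independent of $z_k$, and $g_1g_2g_3=1$,
then $g_k=G_i(z_i)/G_j(z_j)$ for $i,j,k$ cyclic. To see this, let $1/G_1$ and
$G_2$ be the values of $g_2$ and $g_1$ at a generic fixed $z_3$. Then
$g_3=G_1/G_2$, and $G_3:=G_2/g_1=G_1g_2$ depends only on $z_3$.
\end{enumerate}

By (a) and (\ref{S}), if one of the six functions vanished identically all of
them would. So none does. An irreducible surface $P=0$ will be called a
\emph{plane}, a \emph{cylinder} or a \emph{moving surface} according as the
polynomial $P$ depends on one, two or three variables. We write
$P_k=\partial_kP$. If $P$ depends on $z_k$, then $P_k$ does not vanish
identically on the surface.

\subsubsection*{Moving surfaces}

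Suppose that some $\pi_{ij}$ has a pole on a moving surface, which we then
call a \emph{moving pole}. Let $\rho_{ij}P^{-m_{ij}}$, $m_{ij}\in\mathbb Z$,
be the leading term of $\pi_{ij}$, and put
$d_{ij}=m_{ij}+1-m_{ik}-m_{kj}$. By (\ref{pi}), $d_{ij}=0$ if $m_{ij}\neq0$,
and $d_{ij}>0$ if $m_{ij}=0$. By definition,
\begin{equation}\label{d}
d_{ij}+d_{ik}=2-m_{jk}-m_{kj}=d_{ji}+d_{ki}.
\end{equation}
Say that $m_{12}>0$. Then $d_{12}=0$, so $m_{13}>0$ or $m_{32}>0$. In the
first case $d_{13}=0$, and (\ref{d}) gives $d_{21}=d_{31}=0$,
$m_{23}+m_{32}=2$ and $d_{23}=d_{32}$. Since $m_{23}$ and $m_{32}$ are not
both zero, $d_{23}=d_{32}=0$. In the second case $d_{32}=0$, and (\ref{d})
gives $d_{21}=d_{23}=0$, $m_{13}+m_{31}=2$ and $d_{13}=d_{31}$, with the same
conclusion. Hence all the $d_{ij}$ vanish and $m_{ij}+m_{ji}=2$.

The leading terms of (\ref{pi}) now give
$m_{ij}P_k\rho_{ij}=\rho_{ik}\rho_{kj}$ on the surface. Multiplying these
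relations in pairs,
\[
m_{ij}m_{ik}P_jP_k=\rho_{jk}\rho_{kj}=m_{ji}m_{ki}P_jP_k.
\]
So $m_{ij}m_{ik}=(2-m_{ij})(2-m_{ik})$, that is, $m_{ij}+m_{ik}=2$. It
follows that $m_{12}=m_{23}=m_{31}=:m$ and that the other three orders equal
$2-m$. Then $d_{12}=0$ gives $m=1$. Thus all six functions have a simple
pole, and
\begin{equation}\label{res}
P_k\rho_{ij}=\rho_{ik}\rho_{kj},\qquad
u_kv_k=-\frac{P_iP_j}{P^2}+O(P^{-1}).
\end{equation}

\subsubsection*{Expansions along a plane}

Let $t=z_3-\zeta$ or $t=1/z_3$, and let $\ord$ denote the order in $t$. The
operators $1\pm\partial_1$ and $1\pm\partial_2$ preserve it, by (a). So the
four equations with indices $1$ and $2$ give
\begin{equation}\label{ord}
\begin{gathered}
\ord u_3=-\ord v_3=:n,\qquad \ord v_2=\ord u_1+n,\qquad \ord v_1=\ord u_2+n,\\
\ord(u_1v_1)=\ord(u_2v_2)=:l .
\end{gathered}
\end{equation}
The equation $(1+\partial_3)u_3=v_1v_2$ shows that $(1+\partial_3)u_3$ has
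order $n+l$. Therefore
\begin{equation}\label{l}
l=0\ \text{ at infinity};\qquad
l\geq0\ \text{ at }\zeta\text{ if }n=0;\qquad
l=-1\ \text{ at }\zeta\text{ if }n\neq0.
\end{equation}
In the last case we call $\zeta$ a \emph{fixed pole} in $z_3$. It is
equivalent to ask that $u_1v_1$, or $u_2v_2$, have a pole on the plane
$z_3=\zeta$, so the notion is gauge invariant. Fixed poles in $z_1$ and $z_2$
are defined in the same way.

We look more closely at the expansion at infinity, where we put
$\varkappa=1$, and at a fixed pole, where we put $\varkappa=n$. The leading
coefficients $U_k(z_1,z_2)$, $V_k(z_1,z_2)$ of $u_k,v_k$ satisfy
$\varkappa U_3=V_1V_2$ and $\varkappa V_3=U_1U_2$. With this, the other four
equations become
\begin{equation}\label{W}
\begin{split}
W_1&:=U_2V_2/\varkappa=1+\partial_1\log U_1=1-\partial_1\log V_1,\\
W_2&:=U_1V_1/\varkappa=1+\partial_2\log U_2=1-\partial_2\log V_2.
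\end{split}
\end{equation}
The first line gives $\partial_1W_2=0$ and the second $\partial_2W_1=0$.
Hence $W_j=1+h_j'/h_j$ for some rational $h_j(z_j)$, $j=1,2$, and each
$U_k,V_k$ is a function of $z_1$ times a function of $z_2$.

Let $\tilde u_k,\tilde v_k$ be the quotients of $u_k,v_k$ by their leading
terms. They satisfy the four equations (\ref{S}) with indices $1$ and $2$,
with $\partial_j$ replaced by $D_j:=W_j^{-1}\partial_j$. The remaining two
equations are
\begin{alignat*}{3}
(1-nt-t^2\partial_t)\tilde u_3&=\tilde v_1\tilde v_2,&\quad
(1-nt+t^2\partial_t)\tilde v_3&=\tilde u_1\tilde u_2&\quad
&\text{at infinity},\\
(n+t+t\partial_t)\tilde u_3&=n\tilde v_1\tilde v_2,&
(n+t-t\partial_t)\tilde v_3&=n\tilde u_1\tilde u_2&
&\text{at a fixed pole}.
\end{alignat*}
For $m\geq1$ let $a_k,c_k$ be the coefficients of $t^m$ in
$\tilde u_k,\tilde v_k$. Put $\varepsilon=0$ at infinity and
$\varepsilon=m/n$ at a fixed pole. Then
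\begin{equation}\label{rec}
\begin{aligned}
(1+D_1)a_1&\equiv c_2+c_3,&\qquad(1-D_1)c_1&\equiv a_2+a_3,\\
(1+D_2)a_2&\equiv c_1+c_3,&(1-D_2)c_2&\equiv a_1+a_3,\\
(1+\varepsilon)a_3&\equiv c_1+c_2,&(1-\varepsilon)c_3&\equiv a_1+a_2,
\end{aligned}
\end{equation}
where the omitted terms are polynomials over $\C$ in the coefficients of
lower order.

\subsubsection*{Cylinders}

Let $P(z_1,z_2)=0$ be a cylinder, and let $\mathcal O$ be the ring of
rational functions of $z_1,z_2$ without a pole on $P=0$. We use the expansion
at $z_3=\infty$. The $U_k,V_k,W_j$ are units of $\mathcal O$, and
$D_jy\in\mathcal O$ implies $y\in\mathcal O$ for $j=1,2$.

Suppose that the coefficients of order less than $m$ lie in $\mathcal O$.
Eliminating $a_3$ and $c_3$ from (\ref{rec}) we find, modulo $\mathcal O$,
\[
D_1a_1\equiv a_2+c_2\equiv-D_1c_1,\qquad D_2a_2\equiv a_1+c_1\equiv-D_2c_2.
\]
So $a_1+c_1$ and $a_2+c_2$ lie in $\mathcal O$. Then so do $a_1,c_1,a_2,c_2$,
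and finally $a_3,c_3$. By induction and (c), the deformation has no pole on
the cylinder.

\subsubsection*{Deformations without moving poles}

Suppose there is no moving pole, so that all poles lie on planes. By
(\ref{ord}), $E_k:=u_kv_k$ has order zero on every plane $z_k=\zeta$ and at
$z_k=\infty$. Hence it is independent of $z_k$. Apart from planes, the zeros
of $u_k$ are zeros of $E_k$. Therefore $u_k$ is a rational function
$h_k(z_k)$ times a function of the other two variables.

Put $W_k=1+h_k'/h_k$. Eqs. (\ref{S}) give
\[
u_1u_2u_3=v_1v_2v_3=E_kW_k,\qquad k=1,2,3.
\]
The quotient $c=u_1u_2u_3/(W_1W_2W_3)$ is thus independent of each variable,
and $E_k=cW_iW_j$. From $(u_1u_2u_3)^2=E_1E_2E_3$ we get $c=1$. Now (d),
applied to the quotients of the $u_k$ by the functions in (\ref{sep}), shows
that the deformation is gauge equivalent to a separable one.

\subsubsection*{Fixed poles}

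Suppose finally that there is a moving pole and also a fixed pole
$z_3=\zeta$, and use the expansion at $\zeta$. Let $\eta\in\C$ be any point
which is not a pole of $W_1$. The function $s=\int_\eta^{z_1}W_1\,\D z_1$
vanishes at $\eta$ to some order $r\geq1$. Each rational function of
$z_1,z_2$ is a Laurent series in $s^{1/r}$ over $\C(z_2)$, and
$D_1=\partial/\partial s$. We claim that all the coefficients of
$\tilde u_k,\tilde v_k$ lie in $\C(z_2)[[s]]$.

Suppose this first fails at order $m$. Let $\alpha$ be the least exponent
outside $\{0,1,2,\dots\}$ that occurs in any of the six series $a_k,c_k$, and
let $\hat a_k,\hat c_k\in\C(z_2)$ be the coefficients of $s^\alpha$. The
terms in $s^{\alpha-1}$ of the first line of (\ref{rec}) give
$\hat a_1=\hat c_1=0$. The terms in $s^\alpha$ of the other two lines give
$\hat c_3=(1+D_2)\hat a_2$, $\hat a_3=(1-D_2)\hat c_2$ and
\[
(1-\varepsilon)D_2\hat a_2=\varepsilon\hat a_2,\qquad
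(1+\varepsilon)D_2\hat c_2=\varepsilon\hat c_2 .
\]
Here $\varepsilon\neq0$ and $W_2(\infty)=1$. By (a), $\hat a_2=\hat c_2=0$,
and then $\hat a_3=\hat c_3=0$. This contradiction proves the claim.

We next show that $W_1=1$. Otherwise $W_1$ has a finite zero, which we take
as $\eta$, so that $r\geq2$. Let $\sigma$ be the local automorphism at $\eta$
that multiplies $s^{1/r}$ by $\exp(2\pi\I/r)$. By the claim, each coefficient
$y$ of $\tilde u_1\tilde v_1$ satisfies $y(\sigma(z_1),z_2)=y(z_1,z_2)$. If
some $y$ depended on $z_1$, then $\sigma$ would be algebraic. But
$s\circ\sigma=s$ means that
\[
\exp(\sigma(z_1)-z_1)=h_1(z_1)/h_1(\sigma(z_1)).
\]
By (b) and $\sigma(\eta)=\eta$, the map $\sigma$ would be the identity, which
it is not. So $u_1v_1=nt^{-1}W_2\tilde u_1\tilde v_1$ is independent of
$z_1$. This contradicts (\ref{res}).

Thus $W_1=1$ and $s=z_1-\eta$, with $\eta$ arbitrary. By the claim and (c),
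$u_2v_2=nt^{-1}\tilde u_2\tilde v_2$ has no pole on any plane $z_1=\eta$.
There are then no fixed poles in $z_1$. We collect the results of this
section.

\begin{theorem}\label{poles}
A rational deformation has the following properties.
\begin{enumerate}
\item[{\bf i.}] It has no poles on cylinders.
\item[{\bf ii.}] On each moving pole all six functions have a simple pole,
and (\ref{res}) holds.
\item[{\bf iii.}] If it has no moving pole, it is gauge equivalent to a
separable deformation.
\item[{\bf iv.}] If it has a moving pole, there is at least one variable in
which it has no fixed poles.
\end{enumerate}
\end{theorem}

Part {\bf ii} is a leading order analysis of the kind used in the Painlev\'e
test \cite{wtc}, carried out with all the possible balances. The other parts
concern characteristic singularities, which that test does not control.

\section{Completeness of the Darboux transformation}

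We now take a rational deformation with a moving pole and with no fixed poles
in $x:=z_1$, and recover a Calogero--Moser pair from it. The \emph{degree}
$N$ of the deformation is the sum of $\deg_xP$ over its moving poles $P=0$.

\subsubsection*{Behaviour at infinity}

The first task is to exclude growth in $x$. We use the classical Laplace
transformation of conjugate nets \cite{d,dm}. With $L=\log u_3$, it takes the
form
\begin{gather*}
u_1^+=\frac{v_2}{u_3},\qquad u_2^+=\frac{v_1}{u_3},\qquad
u_3^+=u_3(u_3v_3+\partial_1\partial_2L),\\
v_1^+=u_3(1+\partial_2)u_2^+,\qquad v_2^+=u_3(1+\partial_1)u_1^+,\qquad
v_3^+=\frac1{u_3}.
\end{gather*}
These functions are again a rational deformation, and
\begin{equation}\label{lap}
u_k^+v_k^+=u_kv_k+\partial_i\partial_jL,\qquad k=1,2,3.
\end{equation}
Let us check this. The equations for the derivatives of $u_1^+$, $u_2^+$ and
$v_3^+$ are immediate. Since $v_1^+=(1+\partial_2)v_1-(\partial_2L)v_1$,
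\[
(1-\partial_1)v_1^+=u_3(1+\partial_2)u_2+v_1\partial_1\partial_2L=u_2^+u_3^+,
\]
and likewise for $v_2^+$. Applying $\partial_2$ to $v_2u_2^+=1+\partial_3L$
gives (\ref{lap}) for $k=1$. The case $k=2$ is symmetric, and $k=3$ holds by
definition. By (\ref{lap}) and (\ref{cons}),
\[
\partial_3(u_3^+v_3^+)=\partial_1(u_1^+v_1^+)
=v_1^+v_2^+v_3^+-u_1^+u_2^+u_3^+,
\]
and together with the equation for $v_3^+$ this gives the one for $u_3^+$.

For a rational function $y\neq0$ put $\delta(y)=\sum_P\ord_P(y)\deg_xP$,
summing over the cylinders and moving surfaces. The degree of growth of $y$ at
$x=\infty$ is $\delta(y)+\sum_\eta\ord_{x=\eta}y$. By (\ref{l}), with the
indices permuted,
\begin{equation}\label{neg}
\delta(u_3v_3)=-\sum_\eta\ord_{x=\eta}(u_3v_3),\qquad
\ord_{x=\eta}(u_3v_3)\geq0 .
\end{equation}
The function $\partial_1\partial_2L$ has no pole on a plane $x=\eta$. So the
Laplace transform has no fixed poles in $x$ either, and (\ref{neg}) holds for
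it. As $u_3^+=u_3\cdot u_3^+v_3^+$, we get $\delta(u_3^+)\leq\delta(u_3)$.

Next let $P$ depend on $x$ and on some other variable $z_j$, and let $k$ be
the third index. Put $\nu_P=1$ if $P=0$ is a moving pole, and $\nu_P=0$
otherwise. By Theorem \ref{poles}, $u_kv_k=-\nu_PP_1P_jP^{-2}+O(P^{-1})$.
Hence (\ref{lap}) gives $\nu_P^+=\nu_P+\ord_Pu_3$, and the transform has
degree
\[
N^+=N+\delta(u_3).
\]
After $m$ transformations the degree is therefore at most $N+m\delta(u_3)$.
It is never negative, so $\delta(u_3)\geq0$. The symmetry
$(u,v,z)\mapsto(v,u,-z)$ gives $\delta(v_3)\geq0$. By (\ref{neg}) both
numbers vanish, and $u_3v_3$ has order zero on every plane $x=\eta$. The same
holds for $u_2,v_2$.

Choose the gauge $G_1(x)$ so that $u_3$ has order zero on all these planes.
By (\ref{ord}) so do the other five functions. Then $u_2,v_2,u_3,v_3$ have
finite non-zero limits at $x=\infty$, and so do $u_1,v_1$, by (\ref{S}) and
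(a).

Call these limits $U_k,V_k$. Eqs. (\ref{W}), with the indices permuted,
define $W_j=1+h_j'/h_j$ for $j=2,3$. Near a generic point $(z_2,z_3)$, the
quotients $u_k/U_k$, $v_k/V_k$ solve (\ref{S}) in the coordinates
\begin{equation}\label{w}
x,\qquad w_2=z_2+\log h_2,\qquad w_3=z_3+\log h_3 .
\end{equation}
They are rational in $x$, tend to $1$ at $x=\infty$, and have $N$ distinct
simple poles $x_1,\dots,x_N$.

\subsubsection*{The residues}

Until further notice $\pi_{ij}$ refers to these quotients, and
$\partial_1,\partial_2,\partial_3$ to the coordinates (\ref{w}). Let $\Phi$
be the diagonal matrix with entries $\Phi^m=x-x_m$. Let $\rho_{ij}^m\neq0$ be
the residue of $\pi_{ij}$ at $x_m$. As in (\ref{res}),
$\rho^m_{ij}\partial_k\Phi^m=\rho^m_{ik}\rho^m_{kj}$. Define columns $e_j$
and rows $f_j$ by $e_1^m=f_1^m=1$ and $e_j^m=\rho^m_{1j}$,
$f_j^m=\rho^m_{j1}$ for $j=2,3$. Their entries are non-zero and independent
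of $x$, and
\begin{equation}\label{ansatz}
\pi_{ij}=\lambda_{ij}+f_i\Phi^{-1}e_j,\qquad e_k^mf_k^m=\partial_k\Phi^m .
\end{equation}

Since the $x_m$ are distinct, there are matrices $\Gamma_k$, independent of
$x$, with $\partial_k\Phi+[\Phi,\Gamma_k]=e_kf_k$. Their diagonals are
arbitrary. Consider the connection $\nabla_k=\partial_k-\Gamma_k$ on columns,
and the induced one on rows and matrices. Then $\nabla_k\Phi=e_kf_k$. For
$j\neq k$ put
\[
C_{kj}=\nabla_ke_j+\lambda_{kj}e_k+\mu_{kj}e_j,\qquad
B_{kj}=\nabla_kf_j+\lambda_{jk}f_k-\mu_{kj}f_j .
\]
When (\ref{ansatz}) is inserted in (\ref{pi}), the constant terms and the
terms quadratic in $\Phi^{-1}$ cancel. What remains is
$B_{ki}\Phi^{-1}e_j+f_i\Phi^{-1}C_{kj}=0$. Its residues are
\begin{equation}\label{BC}
\frac{B^m_{ki}}{f_i^m}+\frac{C^m_{kj}}{e_j^m}=0,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Fix $m$ and set
\[
T_{ki}=\frac1{\partial_k\Phi^m}
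\Bigl(\frac{B^m_{ki}}{f_i^m}+\frac{C^m_{ki}}{e_i^m}\Bigr).
\]
By (\ref{BC}), $T_{ki}=-T_{kj}$. On the other hand,
\begin{equation}\label{curv}
\nabla_k\nabla_i\Phi=C_{ki}f_i+e_iB_{ki}
-(\lambda_{ki}e_kf_i+\lambda_{ik}e_if_k),
\end{equation}
where the bracket is symmetric in $i,k$. If $F_{ki}=[\nabla_k,\nabla_i]$ is
the curvature matrix, then
$\nabla_k\nabla_i\Phi-\nabla_i\nabla_k\Phi=[F_{ki},\Phi]$ has zero diagonal.
This says that $T_{ki}=T_{ik}$. Consequently
\[
T_{12}=-T_{13}=-T_{31}=T_{32}=T_{23}=-T_{21}=-T_{12},
\]
and all the $T_{ki}$ vanish.

For each $k$ choose the diagonal of $\Gamma_k$ so that $C_{ki}=0$ for one
$i\neq k$. Then (\ref{BC}) and $T_{ki}=0$ show that all the $B$'s and $C$'s
are zero. By (\ref{curv}), $F_{ki}$ commutes with $\Phi$, so it is diagonal.
Moreover, $C=0$ gives
\[
F_{ki}e_j=
\bigl((\mu_{ij}-\mu_{ik})\lambda_{kj}+\lambda_{ki}\lambda_{ij}\bigr)e_k
-\bigl((\mu_{kj}-\mu_{ki})\lambda_{ij}+\lambda_{ik}\lambda_{kj}\bigr)e_i=0,
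\]
because the $\lambda_{ij}$ solve (\ref{pi}). As $e_j$ has no zero entry,
$F_{ki}=0$.

The connection is flat. So a change of basis depending only on $w_2,w_3$
makes $\Gamma_2=\Gamma_3=0$, and then $Z:=\Gamma_1$ is constant. The formula
for $\pi_{ij}$ in (\ref{ansatz}) is unchanged. In the new basis
$[\Phi,Z]+1=e_1f_1$, and the equations $B=C=0$ include
\begin{equation}\label{ef}
\begin{aligned}
Ze_2&=-e_1,&\ (Z-1)e_3&=e_1,&\ \partial_2e_1&=-e_1-e_2,&\ \partial_3e_1&=e_3,\\
f_2Z&=-f_1,& f_3(Z-1)&=f_1,& \partial_2f_1&=f_1+f_2,& \partial_3f_1&=-f_3.
\end{aligned}
\end{equation}

These equations force admissibility. Let $\Pi$ be the spectral projector of
$Z$ at $0$. From $e_1=Z(1+\partial_2)e_1$ we get
$e_1=Z^N(1+\partial_2)^Ne_1$, so $\Pi e_1=0$. Hence
\[
\tr\Pi=\tr\Pi([\Phi,Z]+1)=f_1\Pi e_1=0,
\]
and $Z$ is invertible. The same argument, starting from
$e_1=(Z-1)\partial_3e_1$, shows that $Z-1$ is invertible.

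In the notation of \S2, Eqs. (\ref{ef}) now say that $e_j=S_je_1$,
$f_j=f_1S_j$, $\partial_je_1=-A_je_1$ and $\partial_jf_1=f_1A_j$ for $j=2,3$.
Put $g=\exp(w_2A_2+w_3A_3)$. Then $e=ge_1$ and $f=f_1g^{-1}$ are constant.
By (\ref{AS}), applied to the pair $(\Phi,Z)$,
\[
\partial_j(g\Phi g^{-1})=g\bigl(e_jf_j-[\Phi,A_j]\bigr)g^{-1}=S_j^2,
\qquad j=2,3.
\]
So $g\Phi g^{-1}=X+x+w_2S_2^2+w_3S_3^2$, where $X$ is constant and satisfies
(\ref{cm}). The quotients $u_k/U_k$, $v_k/V_k$ are therefore the functions
(\ref{sol}) evaluated at $(x,w_2,w_3)$.

\subsubsection*{Return to the original variables}

The function $\tau(x,w_2,w_3)=\prod_m(x-x_m)$ is the product of the
polynomials of the moving poles, divided by its leading coefficient in $x$.
So it is rational in $z$. As a polynomial in $w_j$ it has degree $N\geq1$ and
leading coefficient $\det S_j^2\neq0$. Freezing the other two variables, we
see that $w_j$ is an algebraic function of $z_j$. By (b) applied to
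$w_j-z_j$, the function $h_j$ is constant, and we may take $w_j=z_j$.

By (\ref{W}) and the relations preceding it, $U_k$ is now independent of
$z_k$, $U_kV_k=1$ and $U_1U_2U_3=1$. By (d), the factors $U_k,V_k$ are a
gauge transformation. The local identity just obtained is one between
rational functions, so it holds everywhere. Our deformation is thus gauge
equivalent to (\ref{sol}). We can now state the main result.

\begin{theorem}\label{main}
Every rational deformation of a plane wave of the 3WRI system is of exactly
one of the following two kinds.
\begin{enumerate}
\item[{\bf i.}] It is gauge equivalent to a separable deformation
(\ref{sep}).
\item[{\bf ii.}] It is gauge equivalent to the Darboux transform (\ref{sol})
given by an admissible Calogero--Moser pair $(X,Z)$ of size $N\geq1$. The
pair is unique up to simultaneous conjugation. The polynomial $\tau$ has no
multiple factor, and each of the six functions (\ref{sol}) has a simple pole
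on every component of $\tau=0$.
\end{enumerate}
The rational deformations that tend to $1$ along generic lines parallel to
each of the three axes are exactly the plane wave and the functions
(\ref{sol}).
\end{theorem}
{\bf Proof:}
If there is no moving pole, Theorem \ref{poles} gives {\bf i}. Otherwise it
gives a variable without fixed poles. By the preceding argument, the
deformation is then gauge equivalent to (\ref{sol}) after a permutation of
the indices. Since no component of $\tau=0$ is a plane, there are no fixed
poles in any variable. So the argument applies also with the original
indices, and gives the representation in {\bf ii}.

Let $P$ be a factor of $\tau$ of multiplicity $\nu$. It defines a moving
surface, and (\ref{tau}) gives $u_kv_k=-\nu P_iP_jP^{-2}+O(P^{-1})$. So $P=0$
is a moving pole, and (\ref{res}) shows that $\nu=1$. In particular the two
kinds are disjoint, and $N$ is the degree of the deformation.

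The limit of a gauge transform of $u_k$ in (\ref{sol}), as $z_k\to\infty$, is
$G_i/G_j$. Hence (\ref{sol}) is the only member of its gauge class with
limits $1$. If a deformation of the first kind has limits $1$, then
$u_kv_k=W_iW_j=1$. So the $h_k$ are constant, $u_k$ is independent of $z_k$,
and $u_k=v_k=1$. This proves the last assertion.

It remains to recover the pair from the functions (\ref{sol}). Fix generic
$z_2,z_3$. The poles $x_m$ are distinct, so we can take $\Phi$ diagonal, with
entries $x-x_m$. The diagonal of $[\Phi,Z]+1=ef$ gives $e^mf^m=1$, and we
rescale the basis so that $e^m=f^m=1$. The other entries give
$Z_{ml}=(x_l-x_m)^{-1}$ for $l\neq m$. The entries of $S_2e$ are the residues
of $\pi_{12}$, which are non-zero, so $ZS_2e=-e$ fixes the diagonal of $Z$.
Finally (\ref{Phi}) fixes $X$. $\Box$

\medskip
Wilson \cite{w} proved that the conjugacy classes of Calogero--Moser pairs of
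size $N$ form a smooth irreducible affine variety $\mathcal C_N$ of dimension
$2N$. By Theorem \ref{main}, the gauge classes of rational deformations of
degree $N\geq1$ correspond bijectively to the points of the open set
$\det Z(Z-1)\neq0$ of $\mathcal C_N$.

The idea of reading a Lax matrix from the residues is Krichever's \cite{kr}.
For its matrix and multicomponent versions see \cite{kbbt,bn,pz}. Those works
treat the matrix KP equation or a whole hierarchy, within a prescribed class
of poles or wave functions. Here only the six equations (\ref{sys}) are
assumed. The existence of a polynomial tau function and the behaviour at
infinity are conclusions.

\section{Regular rational solutions of the three-wave resonant interaction}

For a plane wave $q_k^{(0)}$ of Eqs. (\ref{real}) the $\kappa_k$ are
imaginary. The variables of (\ref{S}) are then $z_k=\kappa_kx_k=\I y_k$ with
$y\in\R^3$, and $q_k=q_k^{(0)}u_k$ solves (\ref{real}) exactly when $u_k$ and
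$v_k=u_k^*$ solve (\ref{S}). We call such a rational deformation \emph{real}.
It is \emph{regular} if it is locally bounded on $\R^3$.

Suppose that a gauge transform of (\ref{sep}) is real. Then
$W_iW_j=|u_k|^2$, and $y_i\to\infty$ shows that $W_j\geq0$. In particular
$W_j$ is real, which means that $|h_j|$ is constant. Constant factors of the
$h_j$ can be absorbed in the gauge, by (d), so we take $|h_j|=1$. From
$|u_k|=|v_k|$ we see that the three quotients $|G_j|^2/W_j$ equal one
constant, which we take to be $1$. Thus
\begin{equation}\label{rsep}
u_k=\frac{h_k}{h_j}\,G_iG_j^*,\qquad |h_k|=1,\qquad|G_k|^2=W_k,\qquad
i,j,k\text{ cyclic}.
\end{equation}
Conversely, all these deformations are real, smooth and bounded.

Now consider the second kind. The involution that replaces $u_k(z),v_k(z)$ by
$v_k(-z^*)^*,u_k(-z^*)^*$ acts on (\ref{sol}) by
$(X,Z,e,f)\mapsto(-X^\dagger,Z^\dagger,f^\dagger,e^\dagger)$. By the
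uniqueness in Theorem \ref{main}, a gauge transform of (\ref{sol}) is real if
and only if $|G_i/G_j|=1$ and $(X,Z)$ is conjugate to
$(-X^\dagger,Z^\dagger)$. By (\ref{cm}), the conjugating matrix can be
normalized so that
\begin{equation}\label{H}
HX=-X^\dagger H,\qquad HZ=Z^\dagger H,\qquad He=f^\dagger,\qquad
e^\dagger H=f .
\end{equation}
The vector $e$ generates $\C^N$ under $X$ and $Z$. Indeed, on the quotient by
the subspace it generates one has $[X,Z]=-1$, and the trace shows that the
quotient is zero. So (\ref{H}) determines $H$. As $H^\dagger$ is also a
solution, $H$ is Hermitian. For the form
$\langle\xi,\xi'\rangle=\xi^\dagger H\xi'$ the matrix $Z$ is symmetric,
$\Phi$ is skew when $y\in\R^3$, and $f=\langle e,\cdot\rangle$.

Write $\C^N=\mathcal V_0\oplus\mathcal V_+\oplus\mathcal V_-$, according to
the eigenvalues of $Z$ on, above and below the real axis. Since $Z$ is
symmetric, the form vanishes on $\mathcal V_+$ and on $\mathcal V_-$, and
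both are orthogonal to $\mathcal V_0$. Hence
$\dim\mathcal V_+=\dim\mathcal V_-$, and the signature of $H$ (positive minus
negative eigenvalues) is that of its restriction to $\mathcal V_0$.

\subsubsection*{Real eigenvalues}

We show that the signature is positive if $\mathcal V_0\neq0$. Compression to
$\mathcal V_0$ preserves (\ref{cm}) and (\ref{H}), so for this purpose we may
assume that all the eigenvalues of $Z$ are real. For $s\in\R$ consider the
Hermitian matrix
\[
M(s)=-\I H\varphi(\I s,0,0)
=\exp(\I sZ)^\dagger\,(sH-\I HX)\,\exp(\I sZ).
\]
Its determinant is a non-constant polynomial. By (\ref{lax}),
\[
M(s)=M(0)+Q(s),\qquad Q(s)=\int_0^scc^\dagger\,\D s',\qquad
c(s)=\exp(\I sZ)^\dagger f^\dagger .
\]
Let $\mathcal K$ be the span of the vectors $c(s)$. If $\xi\in\mathcal K$ is
not zero, $\xi^\dagger c(s)$ is a non-zero exponential polynomial with
imaginary exponents, so it is not square integrable on a half-line. By
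monotonicity and the compactness of the unit sphere, the least eigenvalue of
$\pm Q(s)$ on $\mathcal K$ tends to $+\infty$ as $s\to\pm\infty$.

Suppose that $\det M$ has no real zero. For $s>0$ the Hermitian matrix
$1+Q^{1/2}M(0)^{-1}Q^{1/2}$ has determinant $\det M(s)/\det M(0)\neq0$, so by
continuity it is positive definite. Given $\xi\in\mathcal K$, write
$\xi=Q^{1/2}\xi_s$ with $\xi_s\in\mathcal K$. Then
\[
\xi^\dagger M(0)^{-1}\xi\geq-|\xi_s|^2\to0\qquad\text{as }s\to+\infty.
\]
The same argument for $s<0$ gives $\xi^\dagger M(0)^{-1}\xi\leq0$. So the
form $M(0)^{-1}$ vanishes on $\mathcal K$, and $\det M(s)=\det M(0)$ for all
$s$. This is a contradiction.

Hence $\det M$ has a real zero, and it has only finitely many. The ordered
eigenvalues of $M(s)$ are non-decreasing, so fewer of them are negative near
$s=+\infty$ than near $s=-\infty$. At these two ends $M(s)$ has the inertia
of $H$ and of $-H$. The signature is therefore positive.

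Return to a general pair with $\mathcal V_0\neq0$. For fixed $y_2,y_3$ the
Hermitian matrix $-\I H\Phi=y_1H+\text{const}$ has different inertia at
$y_1=\pm\infty$. So $\tau$ vanishes somewhere on every real line parallel to
the $y_1$-axis. For a generic line this zero is a pole of each $u_k$, by
Theorem \ref{main}. The deformation is not regular.

\subsubsection*{No real eigenvalues}

Let now $\mathcal V_0=0$ and $y\in\R^3$. For real $\omega$ put
$R=(\omega-Z)^{-1}$. From $[\Phi,R]=R(ef-1)R$ we obtain, for every vector
$\xi$,
\[
|fR\xi|^2+2\re\langle\Phi\xi,R\xi\rangle=\langle\xi,R^2\xi\rangle .
\]
Since $R^2=-\D R/\D\omega$, it follows that
\begin{equation}\label{int}
\int_\R\bigl(|fR\xi|^2+2\re\langle\Phi\xi,R\xi\rangle\bigr)\D\omega=0 .
\end{equation}
If $\Phi\xi=0$, this gives $fR\xi=0$ for all $\omega$, so $fZ^m\xi=0$ for all
$m\geq0$. Then $\Phi Z^m\xi=-mZ^{m-1}\xi$. The span of the $Z^m\xi$ is thus
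invariant under $\Phi$ and $Z$, and on it $[\Phi,Z]=-1$. The trace shows that
$\xi=0$. So $\tau$ has no zero on $\R^3$.

To bound the solution take $\xi=\Phi^{-1}e$ and $\gamma(\omega)=fR\xi$. Then
(\ref{int}) reads $\int|\gamma|^2=-2\int\re\gamma$. The number
$f\xi=\langle\Phi\xi,\xi\rangle$ is imaginary. So $\gamma$ lies in the real
vector space $\{fR\xi':\re f\xi'=0\}$, which is finite-dimensional and
independent of $y$. On this space $\int|\gamma|^2$ is the square of a norm,
and $\int\re\gamma$ is a linear functional. Hence $\gamma$ stays in a bounded
set. Therefore $v_3=1+\gamma(0)$ and $u_2=1+\gamma(1)$ are bounded on $\R^3$.
Exchanging the indices $1$ and $2$ gives another regular real deformation
with limits $1$. What we have proved applies to it, so $u_1$ is bounded as
well.

Finally we list these pairs. Take a basis of $\mathcal V_+$ and the dual
basis of $\mathcal V_-$. Then (\ref{H}) says that
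\begin{equation}\label{blocks}
H=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
Z=\begin{pmatrix}Z_+&0\\0&Z_+^\dagger\end{pmatrix},\quad
X=\begin{pmatrix}X_+&K_1\\K_2&-X_+^\dagger\end{pmatrix},\quad
e=\begin{pmatrix}e_+\\f_+^\dagger\end{pmatrix},
\end{equation}
with $f=(f_+,e_+^\dagger)$ and $K_1,K_2$ anti-Hermitian. Eq. (\ref{cm})
becomes
\begin{equation}\label{lyap}
[X_+,Z_+]+1=e_+f_+,\quad
K_1Z_+^\dagger-Z_+K_1=e_+e_+^\dagger,\quad
K_2Z_+-Z_+^\dagger K_2=f_+^\dagger f_+ .
\end{equation}
The spectra of $Z_+$ and $Z_+^\dagger$ are disjoint. So the last two
equations have unique solutions, and by uniqueness these are anti-Hermitian.
Rescaling $(e_+,f_+)$ to $(ce_+,f_+/c)$, or changing the basis of
$\mathcal V_+$, conjugates $(X,Z)$. Conversely $(X_+,Z_+)$ is the compression
of $(X,Z)$ to $\mathcal V_+$. We have proved

\begin{theorem}\label{regular}
Let $q_k^{(0)}$ be a plane wave of the 3WRI equations (\ref{real}) with
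non-zero amplitudes. The non-zero solutions $q_k=q_k^{(0)}u_k$ with rational
$u_k$ are the following.
\begin{enumerate}
\item[{\bf i.}] The solutions (\ref{rsep}), all of which are smooth and
bounded.
\item[{\bf ii.}] The solutions (\ref{sol}) with $(X,Z)$ conjugate to
$(-X^\dagger,Z^\dagger)$, up to gauge factors of modulus one.
\end{enumerate}
A solution of the second kind is locally bounded on $\R^3$ if and only if $Z$
has no real eigenvalue. In that case $\tau$ has no real zero, the solution is
smooth and bounded, and its degree is even, $N=2N_+$. Formulae (\ref{blocks})
and (\ref{lyap}) put the gauge classes of these regular solutions in
bijection with the points $(X_+,Z_+)$ of $\mathcal C_{N_+}$ for which the
spectrum of $Z_+$ lies in the upper half-plane. These points form a manifold
of real dimension $4N_+$.
\end{theorem}

For $N_+=1$ and $Z_+=\omega$ one finds
\[
-\tau=\Bigl|X_++\I\Bigl(y_1+\frac{y_2}{\omega^2}
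+\frac{y_3}{(\omega-1)^2}\Bigr)\Bigr|^2+\frac1{4(\im\omega)^2},
\]
the quadratic tau function of the fundamental lumps and rogue waves, cf.
\cite{yy}. The first kind cannot be omitted from the list. For $a>0$ take
$h_1=(z_1+a)/(z_1-a)$, $G_1=(y_1+\I\sqrt{a^2+2a})/(y_1+\I a)$ and
$h_2=h_3=G_2=G_3=1$. This gives a regular rational solution with $|u_1|=1$
and $|u_2|^2=|u_3|^2=1+2a/(y_1^2+a^2)$.

Positivity of Gram matrices is a familiar sufficient condition for the
regularity of lumps; see \cite{cz} for the KPI equation, and \cite{lwy} for
the classification of its lump type travelling waves. For the three-wave
resonant interaction, Theorem \ref{regular} gives a necessary and sufficient
condition that covers every rational deformation. It makes no claim about
deformations that are not rational, or about backgrounds with a vanishing
amplitude.

\begin{thebibliography}{99}

\bibitem{bn} D. Ben-Zvi and T. Nevins, From solitons to many-body systems,
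arXiv:math/0310490.

\bibitem{cz} S. Chakravarty and M. Zowada, Classification of KPI lumps,
arXiv:2204.07872.

\bibitem{d} G. Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des
surfaces}, vols. 1--4, Paris, 1887--1896.

\bibitem{dm} A. Doliwa, M. Ma\~nas, L. Mart\'\i nez Alonso, E. Medina and
P. M. Santini, Charged free fermions, vertex operators and the classical
theory of conjugate nets, J. Phys. A {\bf 32} (1999) 1197.

\bibitem{ga} E. I. Ganzha, On completeness of the Ribaucour transformations
for triply orthogonal curvilinear coordinate systems in $\R^3$,
arXiv:solv-int/9606002.

\bibitem{gr} C. R. Gilson and M. C. Ratter, Three-dimensional three-wave
interactions: a bilinear approach, J. Phys. A {\bf 31} (1998) 349.

\bibitem{gm} F. Guil and M. Ma\~nas, The three-wave resonant interaction:
deformation of the plane wave solutions and Darboux transformations, arXiv
preprint (January 1996).

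\bibitem{k1} D. J. Kaup, The inverse scattering solution for the full three
dimensional three-wave resonant interaction, Physica D {\bf 1} (1980) 45.

\bibitem{k2} D. J. Kaup, The lump solutions and the B\"acklund transformation
for the three-dimensional three-wave resonant interaction, J. Math. Phys.
{\bf 22} (1981) 1176.

\bibitem{kr} I. M. Krichever, Rational solutions of the
Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a
line, Funct. Anal. Appl. {\bf 12} (1978) 59.

\bibitem{kbbt} I. Krichever, O. Babelon, E. Billey and M. Talon, Spin
generalization of the Calogero--Moser system and the matrix KP equation,
arXiv:hep-th/9411160.

\bibitem{lwy} Y. Liu, J. Wei and W. Yang, Uniqueness of lump solutions of
KP-I equation, arXiv:2309.01048.

\bibitem{n} F. W. Nijhoff, Lagrangian 3-form structure for the Darboux system
and the KP hierarchy, arXiv:2206.14338.

\bibitem{pz} V. Pashkov and A. Zabrodin, Spin generalization of the
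Calogero--Moser hierarchy and the matrix KP hierarchy, arXiv:1712.06943.

\bibitem{s} T. Shiota, Calogero--Moser hierarchy and KP hierarchy, J. Math.
Phys. {\bf 35} (1994) 5844.

\bibitem{wtc} J. Weiss, M. Tabor and G. Carnevale, The Painlev\'e property
for partial differential equations, J. Math. Phys. {\bf 24} (1983) 522.

\bibitem{w} G. Wilson, Collisions of Calogero--Moser particles and an adelic
Grassmannian, Invent. Math. {\bf 133} (1998) 1.

\bibitem{yy} B. Yang and J. Yang, Rogue waves in (2+1)-dimensional three-wave
resonant interactions, Physica D {\bf 432} (2022) 133160, arXiv:2111.11333.

\end{thebibliography}
\end{document}
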